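\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\dA}{d_{\mathcal A}}
\newcommand{\dR}{d_{\mathcal R}}

\title{Optimal Rates and Inference for Experiments on Endogenous Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total treatment effect when treatment creates and destroys the edges that carry interference. For $n$ analysis units and maximum degrees $\dA,\dR$, Wang, Bakhitov and Coey gave an unbiased estimator with variance $O(\dA^3\dR/n)$ and a normal limit when $\dA^{10}\dR^4=o(n)$. They assume that an edge responds only to the treatment at its own endpoint. We let edges respond to known, bounded sets of peers. If each unit has $k$ known permanent edges (anchors), our estimator is unbiased, has variance $O(\dA^2\dR/(kn))$, and has a normal limit when $\dA^2\dR^2=o(k^2n)$. The variance bound is minimax optimal under Bernoulli assignment, and over all designs when $k=1$. The condition for normality is also sharp. We give valid confidence intervals throughout that range. In the original edge model, two anchors per unit yield an unbiased variance estimator. For bounded $\dA$ it is consistent when $\dR=o(n^{1/3})$, and no estimator improves this threshold.
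\end{abstract}

\section{Introduction}
\subsection{Background}
Most methods for experiments with interference start from a known graph. On a platform, however, a treated group may gain or lose members, and a treated item may be shown to different buyers. The analyst then sees one realization of a graph that depends on the assignment. Some edges that would matter after a full launch never appear in the experiment.

\citet{wang} showed that the total treatment effect can still be estimated without bias under a linear response model. Their instruments come from \emph{anchors}, edges known to exist under every assignment. Let $\dA$ and $\dR$ be the largest degrees of analysis and randomization units. Their main result bounds the variance by $O(\dA^3\dR/n)$. It also gives asymptotic normality when $\dA^{10}\dR^4=o(n)$, provided that the variance is at least of order $1/n$. They leave open the treatment of edges that depend on peers' assignments, and the consistent estimation of the variance.

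\subsection{Our Contributions}
We first weaken the edge model. An edge may depend arbitrarily on the treatments of a known set of peers, and one anchor per unit still suffices for unbiasedness. Our estimator equals that of \citet{wang} in their model, so all our guarantees apply to their estimator too.

We then find the optimal degree conditions. With at least $k$ equally weighted anchors per unit, the results compare as follows. The last three rows assume a variance at least of order $1/n$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
 & \citet{wang} & This paper & Converse\\
\hline
Variance & $\dA^3\dR/n$ & $\dA^2\dR/(kn)$ & minimax rate\\
Normal limit & $\dA^{10}\dR^4=o(n)$ & $\dA^2\dR^2=o(k^2n)$ & sharp\\
Valid Wald interval & not proved & $\dA^2\dR^2=o(k^2n)$ & \\
Consistent variance & open & $\dA^6\dR^3=o(n)$ & sharp for bounded $\dA$\\
\hline
\end{tabular}
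\end{center}
The last row concerns the original edge model with $k\ge2$. If both degrees equal $d$, the range for normality grows from $d=o(n^{1/14})$ to $d=o(n^{1/4})$ with one anchor. It grows to $d=o(n^{1/2})$ when a fixed fraction of each unit's edges are anchors.

The lower bound also measures the cost of endogeneity. On a known graph the rate $\dA\dR/n$ is attainable. Unobserved edges multiply it by $\dA/k$ in the worst case, whatever the estimator.

\subsection{Related Work}
The closest work is \citet{wang}, from which we take the model and the anchor instrument. It builds on \citet{harshaw}, who obtain the same exponents for a fixed graph and conjecture that their condition for normality is not necessary. They also estimate the variance without bias by reweighting products of outcomes. We use this idea, but their weights require the whole graph, and ours must be computed without it. \citet{gao} studies treatment-dependent networks by instrumental variables in a model with common coefficients.

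On known bipartite graphs, \citet{lu} give a central limit theorem and conservative intervals with no outcome model when $\dA$ is bounded, and \citet{kurennoy} allows partial assignment. Minimax bounds for known graphs appear in \citet{cortez}, \citet{kandiros} and \citet{karwa}. Our lower bound has a different source, namely the edges that the experiment fails to reveal. \citet{park} develop a general jackknife for conservative variance estimation, to which our sum-of-squares estimator is close in spirit.

The probabilistic tools are established ones. We use the variance drop lemma \citep{madiman}, the Efron--Stein inequality, Le Cam's method with two priors \citep{tsybakov}, and Stein's method with discrete derivatives \citep{chatterjee,nourdin}.

\subsection{Outline of the Paper}
Sections~\ref{sec:setup} and~\ref{sec:edge} describe the experiment and the edge model. Section~\ref{sec:est} gives the estimator, its guarantees and the lower bounds. Section~\ref{sec:uq} treats confidence intervals and variance estimation. Section~\ref{sec:uni} covers unipartite graphs, and Section~\ref{sec:conc} lists what remains open. The proofs are in the appendix.

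\section{Setup}\label{sec:setup}
Let $\mathcal A$ be a set of $n$ analysis units and $\mathcal R$ a finite set of randomization units. The assignment $\bT\in\{0,1\}^{\mathcal R}$ is the only source of randomness. Each pair $(a,r)$ has an unknown edge function $E_{ar}:\{0,1\}^{\mathcal R}\to\{0,1\}$. We observe $\bT$, the edges $e_{ar}=E_{ar}(\bT)$, and the outcomes
\begin{equation}\label{eq:model}
y_a=Y_a(\bT)=\alpha_a+\beta_ax_a(\bT),\qquad x_a(\bT)=\sum_r w_{ar}T_rE_{ar}(\bT).
\end{equation}
The weights $w_{ar}$ are known. The coefficients $\alpha_a,\beta_a$ are unknown and may differ freely between units. The target is the total treatment effect (TTE),
\[
\mu=\frac1n\sum_a\,[Y_a(\one)-Y_a(\mathbf 0)].
\]

\begin{defi}[\citealp{wang}]
An anchor subgraph is a set $G\subset\mathcal A\times\mathcal R$ such that $E_{ar}\equiv1$ for all $(a,r)\in G$. The anchors of $a$ are the elements of $G_a=\{r:(a,r)\in G\}$.
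\end{defi}

Let $R_a$ be the set of $r$ for which $T_rE_{ar}(\bT)=1$ under some assignment, and let $A_r=\{a:r\in R_a\}$. These sets are not observed. Put
\[
d_a=|R_a|,\qquad \dA=\max_ad_a,\qquad \dR=\max_r|A_r|.
\]

\section{Models of Edge Formation}\label{sec:edge}
\begin{defi}
Edges are $S_r$-driven if there are sets $S_r\subset\mathcal R$, with $r\in S_r$, such that every $E_{ar}$ depends only on the treatments in $S_r$. Write $J_t=\{r:t\in S_r\}$. The sets have range at most $\Delta$ if $|S_r|\le\Delta$ and $|J_t|\le\Delta$ for all $r$ and $t$.
\end{defi}

Thus $J_t$ contains the units whose edges can react to $T_t$. \citet{wang} propose this model and analyze the case $\Delta=1$, called \emph{$r$-driven} edges. In that case our degrees agree with theirs. We take the sets $S_r$ to be known. The next example shows that a bound on their range would not be enough.

\begin{example}
Let treatments be independent fair coins. Give each $a$ its own anchor, its own further unit $r_a$, and its own pool of other units, from which $t_a$ is drawn uniformly. Set $w_{ar}=1/2$, $\alpha_a=0$ and $\beta_a=1$. If $E_{ar_a}=T_{t_a}$ for all $a$, then $\mu=1$. If $E_{ar_a}=1-T_{t_a}$ for all $a$, then $\mu=1/2$. Both models have range $2$. Given $\bT$, the edge $(a,r_a)$ appears with probability equal to the treated or the untreated share of the pool. Both shares tend to $1/2$ as the pools grow, so the two laws of the data merge in total variation.
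\end{example}

\section{A Class of Rate-Optimal TTE Estimators}\label{sec:est}
\subsection{Estimation Strategy}
For $r$-driven edges, switching on an anchor $o$ raises $x_a$ by the known amount $w_{ao}$, which identifies $\beta_a$. With peer effects the switch can also change other edges, and the increment is unknown.

The increment is known again when the other units of $J_o$ are untreated, because their edges then contribute nothing to $x_a$. We therefore split the effect at the assignment $\one^o$ that treats every unit outside $J_o$ and none inside:
\begin{equation}\label{eq:split}
Y_a(\one)-Y_a(\mathbf 0)=[Y_a(\one)-Y_a(\one^o)]+\beta_a\sum_{r\notin J_o}w_{ar}E_{ar}(\one^o).
\end{equation}
The bracket involves only the treatments in
\[
B_o=\bigcup\{S_r:S_r\cap J_o\ne\emptyset\}\supset J_o,
\]
so it can be estimated directly by inverse probability weighting. No edge in the second term depends on $T_o$. There we can use $T_o$ as an instrument for $\beta_a$ while reading off the edges.

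\subsection{Using Anchor Instruments}
Let $p$ be the treatment probability and $q=1-p$. For $t\in\mathcal R$ and $I\subset\mathcal R$, write
\[
\zeta_t=\frac{T_t-p}{pq},\qquad \pi_I=\prod_{t\in I}\frac{T_t}{p},\qquad \bar\pi_I=\prod_{t\in I}\frac{1-T_t}{q}.
\]
Choose instrument weights $u_{ao}\ge0$, supported on $G_a$, with $\sum_ou_{ao}=1$. Let $U_a=\sum_ou_{ao}w_{ao}$. For $o\in G_a$ and $r\in\mathcal R$, define
\begin{equation}\label{eq:X}
X_{aor}=y_a\,\frac{u_{ao}w_{ar}}{U_a}\times
\begin{cases}
\pi_{B_o\setminus J_o}(\pi_{J_o}-\bar\pi_{J_o}), & r=o,\\
0, & r\in J_o\setminus\{o\},\\
\zeta_o\,\bar\pi_{J_o\setminus\{o\}}, & r\in G_a\setminus J_o,\\
\zeta_o\,\bar\pi_{J_o\setminus\{o\}}\,e_{ar}\,\pi_{S_r\setminus J_o}, & r\notin G_a\cup J_o.
\end{cases}
\end{equation}
Our estimator is
\begin{equation}\label{eq:muhat}
\hat\mu=\frac1n\sum_a\sum_{o\in G_a}\sum_rX_{aor}.
\end{equation}
For $r$-driven edges we have $B_o=J_o=\{o\}$, and \eqref{eq:muhat} is the estimator of \citet{wang}:
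\begin{equation}\label{eq:old}
\hat\mu=\frac1n\sum_a\hat\beta_a\hat W_a,\qquad
\hat\beta_a=\frac{y_a}{U_a}\sum_ou_{ao}\zeta_o,\qquad
\hat W_a=\sum_r\hat\omega_{ar}.
\end{equation}
Here $\hat\omega_{ar}=w_{ar}$ for $r\in G_a$, and $\hat\omega_{ar}=w_{ar}e_{ar}T_r/p$ otherwise.

\begin{theorem}\label{thm:unbiased}
In model \eqref{eq:model}, let $G$ be a known anchor subgraph. Assume that (a) edges are $S_r$-driven for known sets $S_r$; (b) treatments are independent Bernoulli$(p)$ variables, $0<p<1$; (c) every $G_a$ is nonempty; and (d) $w_{ar}>0$ for $r\in R_a$. Then $\E\hat\mu=\mu$.
\end{theorem}

The precision of $\hat\mu$ depends on how widely the instrument is spread. We measure this by
\[
\rho=\max_{a,o}d_au_{ao},\qquad 1\le\rho\le\dA .
\]
For uniform instrument weights, $\rho=\max_ad_a/|G_a|$ is the inverse of the smallest share of anchors. Conditions (f) and (g) below are the regularity conditions of \citet{wang}.\footnote{They state (f) for $|w_{ar}|$. A common sign on the anchors is needed to keep $U_a$ away from zero. For $\Delta=1$, the signs of the other weights play no role in our proofs.} From now on $C$ and $c$ are positive constants that depend only on $p,\Delta,W_l,W_h$ and $M$. We write $\sigma^2=\Var(\hat\mu)$, and $d_W$ for the Wasserstein distance.

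\begin{theorem}\label{thm:main}
Add to the assumptions of Theorem~\ref{thm:unbiased} that (e) the sets $S_r$ have range at most $\Delta$; (f) $0<W_l/d_a\le w_{ar}\le W_h/d_a$ for $r\in R_a$; and (g) $|Y_a(\bT)|\le M$ for all $a$ and $\bT$. Then
\begin{enumerate}
\item $\sigma^2\le C\rho\,\dA\dR/n$;
\item if $\sigma>0$,
\[
d_W\Big(\frac{\hat\mu-\mu}{\sigma},\,\mathcal N(0,1)\Big)\le C\,\frac{\rho\,\dR}{n\sigma}.
\]
In particular, $(\hat\mu-\mu)/\sigma$ is asymptotically standard normal if $\liminf n\sigma^2>0$ and $\rho^2\dR^2=o(n)$.
\end{enumerate}
\end{theorem}

Since $\rho\le\dA$, every choice of $u$ gives variance $O(\dA^2\dR/n)$, and $\dA^2\dR^2=o(n)$ suffices for the growth condition. Uniform weights on at least $k$ anchors give $\rho\le\dA/k$, and hence the rates in the introduction.

\subsection{Optimality}
Fix integers $1\le k\le d$ and $1\le D\le n$. Let $\mathcal M$ be the class of instances of \eqref{eq:model} with $n$ analysis units, $r$-driven edges, $k$ known anchors per unit, $\dA\le d$ and $\dR\le D$, that satisfy (f) and (g) with $W_l=1/4$ and $W_h=M=1$. As in Theorem~\ref{thm:main}, the number of randomization units is unrestricted. A \emph{design} is any law for $\bT$, chosen with knowledge of the units, the weights and the anchors.

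\begin{theorem}\label{thm:lower}
The following hold for all $k,d,D,n$ as above.
\begin{enumerate}
\item Under the Bernoulli$(p)$ design, with the infimum taken over all estimators,
\[
c\min\Big\{1,\frac{d^2D}{kn}\Big\}\le\inf_{\tilde\mu}\sup_{\mathcal M}\E(\tilde\mu-\mu)^2\le C\min\Big\{1,\frac{d^2D}{kn}\Big\}.
\]
\item Under any design, the minimax risk is at least $c\min\{1,d^2D/(k^2n)\}$. For $k=1$, no design improves on the Bernoulli design by more than a constant factor.
\item Suppose $D\ge2$, the design is Bernoulli$(p)$ and $u$ is uniform. Some instance in $\mathcal M$ has $n\sigma^2\ge c\,d^2D^2/(k^2n)$ and $|\hat\mu-\mu|/\sigma\le C$ under every assignment.
\end{enumerate}
\end{theorem}

By part 1, uniformly consistent estimation under the Bernoulli design is possible exactly when $d^2D=o(kn)$. By part 3, once $d^2D^2$ is at least of order $k^2n$, the estimator can have $\liminf n\sigma^2>0$ and no normal limit. The hard instances are $r$-driven, so peer effects of bounded range change only the constants.

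\section{Uncertainty Quantification}\label{sec:uq}
\subsection{Confidence Intervals}
Variance estimators for networks usually sum over dependent pairs of units, and here those pairs are unknown. We instead group the terms \eqref{eq:X} by the treatments that drive them. For $o\in\mathcal R$ and nonempty $I\subset\mathcal R$, let
\[
H_o=\sum_{a:\,o\in G_a}\sum_rX_{aor},\qquad
K_I=\sum_{(a,o,r):\ r\notin G_a,\ S_r\setminus B_o=I}X_{aor}.
\]
The sums $H_o$ account for the noise in the instruments, and the sums $K_I$ for the noise in which edges are seen. Define
\[
\hat V_+=\frac{\kappa_\Delta}{n^2}\Big(\sum_oH_o^2+\sum_IK_I^2\Big),\qquad
\kappa_1=3,\qquad \kappa_\Delta=3\Delta^6+\Delta2^\Delta\quad(\Delta\ge2).
\]
For $r$-driven edges, the only nonzero sums are
\[
H_o=\zeta_o\sum_a\frac{u_{ao}}{U_a}\,y_a\hat W_a,\qquad K_{\{r\}}=\sum_{a:\,r\notin G_a}\hat\beta_a\hat\omega_{ar},
\]
so the computing time is linear in the number of observed edges.

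\begin{theorem}\label{thm:ci}
Under the assumptions of Theorem~\ref{thm:main}, $\E\hat V_+\ge\sigma^2$, and $\hat V_+\le C\rho\,\dA\dR/n$ under every assignment. If $\rho\,\dR/(n\sigma)\to0$, then $\hat V_+/\E\hat V_+\to1$ in probability and, for $0<\alpha<1$,
\[
\liminf\ \PP\Big(|\hat\mu-\mu|\le z_{1-\alpha/2}\,\hat V_+^{1/2}\Big)\ge1-\alpha,
\]
where $z_{1-\alpha/2}$ is the standard normal quantile.
\end{theorem}

The interval requires no knowledge of $M$ or of the degrees. With uniform $u$, its squared length is $O(\dA^2\dR/(kn))$, the rate in Theorem~\ref{thm:lower}.

\subsection{Consistent Variance Estimation}
With one anchor per unit, the variance cannot in general be estimated consistently. This is the classical obstruction of \citet{neyman}.

\begin{example}
Give each unit a single edge, to its own anchor, and let $n$ be even. Then $n^2\sigma^2=\sum_a(qY_a(\one)+pY_a(\mathbf 0))^2/(pq)$. Draw the $Y_a(\mathbf 0)$ as independent fair signs. If $Y_a(\one)=Y_a(\mathbf 0)$ for all $a$, then $n\sigma^2=1/(pq)$. Reversing the sign of $Y_a(\one)$ for half of the units gives $n\sigma^2=1/(pq)-2$, and leaves the law of the data unchanged.
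\end{example}

For $r$-driven edges, a second anchor removes the obstruction. Let $\omega_{ar}=w_{ar}\I(r\in R_a)$, so that $\E\hat\omega_{ar}=\omega_{ar}$. Since $\sigma^2=\E\hat\mu^2-\mu^2$, we need to estimate products involving $\beta_a\beta_b$. For $i\ne j$, multiplying by $\zeta_i\zeta_j$ and averaging extracts the coefficient of $T_iT_j$:
\begin{equation}\label{eq:pair}
\E[y_ay_b\zeta_i\zeta_j\mid T_t,\,t\ne i,j]=\beta_a\beta_b(\omega_{ai}\omega_{bj}+\omega_{aj}\omega_{bi}).
\end{equation}
If $i\in G_a$ and $j\in G_b$, the first product of weights is known but the second need not be. Combining three such equations cancels the unwanted terms. For distinct $i,j,l$, let
\[
\Theta_{ab}(i,j;l)=\tfrac12\,y_ay_b\,(\hat\omega_{aj}\zeta_i\zeta_l+\hat\omega_{ai}\zeta_j\zeta_l-\hat\omega_{al}\zeta_i\zeta_j).
\]
Each $\hat\omega_{at}$ depends only on $T_t$, so \eqref{eq:pair} gives
\begin{equation}\label{eq:triangle}
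\E[\Theta_{ab}(i,j;l)\mid T_t,\,t\ne i,j,l]=\beta_a\beta_b\,\omega_{ai}\omega_{aj}\omega_{bl}.
\end{equation}
The appendix assembles these statistics into the explicit estimator $\hat V$ of \eqref{eq:Vhat}.

\begin{theorem}\label{thm:var}
Let edges be $r$-driven and let the design be Bernoulli$(p)$.
\begin{enumerate}
\item Under the assumptions of Theorem~\ref{thm:main}, if $|G_a|\ge2$ for all $a$, then
\[
\E\hat V=\sigma^2,\qquad \Var(n\hat V)\le C\dA^6\dR^3/n.
\]
Hence, if $\liminf n\sigma^2>0$ and $\dA^6\dR^3=o(n)$, then $\hat V/\sigma^2\to1$ in probability and $(\hat\mu-\mu)/|\hat V|^{1/2}$ is asymptotically standard normal.
\item Let $7\le D\le n$. There is a graph consisting of known anchors, with $2\le d_a\le4$, $\dR\le D$ and uniform $w$ and $u$, and there is a family of outcomes with $M=1$ and $n\sigma^2\ge c\sqrt{D^3/n}$, over which every estimator $\tilde V$ satisfies
\[
\sup\ \PP\big(|\tilde V/\sigma^2-1|\ge1/2\big)\ge1/4.
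\]
\end{enumerate}
\end{theorem}

With two anchors per unit, part 1 covers the whole range in which \citet{wang} prove normality. For $\dA$ bounded by a constant of at least $4$, the results give three sharp thresholds: $\dR=o(n)$ for consistency, $\dR=o(n^{1/2})$ for normality of $\hat\mu$, and $\dR=o(n^{1/3})$ for consistent estimation of its variance.

\section{Endogenous Unipartite Graphs}\label{sec:uni}
Now let $\mathcal A=\mathcal R$, let edges be $r$-driven, and add a direct effect: $y_a=\alpha_a+\beta_ax_a+\gamma_aT_a$. The unit $a$ itself is excluded from $x_a$, $R_a$ and $G_a$. \citet[Corollary~1]{wang} show that
\[
\hat\mu_{\rm uni}=\frac1n\sum_a(\hat\beta_a\hat W_a+y_a\zeta_a)
\]
is unbiased for the TTE. Write $\sigma_{\rm uni}^2$ for its variance.

\begin{corollary}\label{cor:uni}
In this model, under the conditions of Theorem~\ref{thm:main}, $\sigma^2_{\rm uni}\le C\rho\,\dA\dR/n$. If $\sigma_{\rm uni}>0$, then
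\[
d_W\Big(\frac{\hat\mu_{\rm uni}-\mu}{\sigma_{\rm uni}},\,\mathcal N(0,1)\Big)\le C\,\frac{\rho\,\dR+\dA}{n\sigma_{\rm uni}}.
\]
In particular, the limit is normal if $\liminf n\sigma_{\rm uni}^2>0$ and $\dA^2\dR^2=o(n)$.
\end{corollary}

\section{Conclusion}\label{sec:conc}
Anchor instruments attain the minimax rate on endogenous graphs, and they continue to do so when edges respond to peers. Several questions are not settled here. Our constants grow quickly with $\Delta$, and we have not optimized them. The lower bound over all designs matches the Bernoulli rate only for bounded $k$. The unbiased variance estimator requires $r$-driven edges, and we do not claim that the exponent of $\dA$ in Theorem~\ref{thm:var} is optimal.

\appendix
\section{Proofs}
\subsection{Unbiasedness}
\begin{proof}[Proof of Theorem~\ref{thm:unbiased}]
Let $\lambda_{ao}=u_{ao}w_{ao}/U_a$, so that $\sum_o\lambda_{ao}=1$. Let $\E_o$ denote expectation over the treatments in $B_o$, with all others held fixed. Write $g_{ar}=w_{ar}T_rE_{ar}(\bT)$, a function of the treatments in $S_r$.

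First take $r=o$. Then $\E_oX_{aoo}$ is $\lambda_{ao}$ times the change in $Y_a$ when $J_o$ passes from fully untreated to fully treated, with $B_o\setminus J_o$ treated. A term $g_{ar'}$ with $S_{r'}\cap J_o=\emptyset$ does not change, and every other term has $S_{r'}\subset B_o$. Therefore
\begin{equation}\label{eq:E1}
\E_oX_{aoo}=\lambda_{ao}[Y_a(\one)-Y_a(\one^o)].
\end{equation}

Next take $r\notin J_o$, so that $o\notin S_r$. The only factors of $X_{aor}$ that depend on $T_o$ are $y_a$ and $\zeta_o$. On the event $\bar\pi_{J_o\setminus\{o\}}\ne0$, the terms $g_{ar'}$ with $r'\in J_o\setminus\{o\}$ vanish. The terms with $r'\notin J_o$ do not involve $T_o$, and $g_{ao}=w_{ao}T_o$. On this event, averaging over $T_o$ thus replaces $y_a\zeta_o$ by $\beta_aw_{ao}$. If also $\pi_{S_r\setminus J_o}\ne0$, then $e_{ar}=E_{ar}(\one^o)$. Averaging over the rest of $B_o$ gives
\begin{equation}\label{eq:E2}
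\E_oX_{aor}=\lambda_{ao}\beta_aw_{ar}E_{ar}(\one^o)\times
\begin{cases}1,&r\in G_a\setminus J_o,\\ \pi_{S_r\setminus B_o},&r\notin G_a\cup J_o.\end{cases}
\end{equation}
Since $\E\pi_I=1$, equations \eqref{eq:split}, \eqref{eq:E1} and \eqref{eq:E2} yield $\sum_r\E X_{aor}=\lambda_{ao}[Y_a(\one)-Y_a(\mathbf 0)]$. Now sum over $o$ and $a$.
\end{proof}

\subsection{Variance, Normality and Coverage}
Let $\xi_t=(T_t-p)/\sqrt{pq}$. The products $\xi_\Lambda=\prod_{t\in\Lambda}\xi_t$ form an orthonormal basis, so every function of $\bT$ has an expansion $f=\sum_\Lambda f_\Lambda\xi_\Lambda$. We say that $\Lambda$ \emph{occurs} in $f$ if $f_\Lambda\ne0$. The degree of $f$ is the largest size of a set that occurs in it. Define the seminorm
\[
\|f\|_t=\sum_{\Lambda\ni t}|f_\Lambda|.
\]
If $f$ depends only on the treatments in a set $I$, then $\|f\|_t\le2^{|I|}\sup|f|\,\I(t\in I)$. The next three lemmas are versions of standard facts. Their constants depend only on $p$ and the degree bound $\ell$.

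\begin{lemma}\label{lem:drop}
If each nonempty set occurs in at most $\kappa$ of the functions $f_i$, then $\Var(\sum_if_i)\le\kappa\sum_i\Var(f_i)$. This holds in particular if each $T_t$ enters at most $\kappa$ of them.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $(\sum_if_{i,\Lambda})^2\le\kappa\sum_if_{i,\Lambda}^2$. Sum over $\Lambda\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lem:square}
Let the functions $f_i$ have degree at most $\ell$. Suppose the matrix $N_{it}=\|f_i\|_t$ has all row and column sums at most $L$. Then $\Phi=\sum_if_i^2$ satisfies $\Var(\Phi)\le CL^2\,\E\Phi$.
\end{lemma}
\begin{proof}
Let $\Phi^{(t)}$ be the value of $\Phi$ after $T_t$ is resampled. Resampling changes $f_i$ by at most $CN_{it}$. Since $x^2-y^2\le2|x||x-y|$, we have $(\Phi-\Phi^{(t)})_+\le C\sum_i|f_i|N_{it}$. The Efron--Stein inequality states that $\Var(\Phi)\le\sum_t\E(\Phi-\Phi^{(t)})_+^2$ \citep[Theorem~3.1]{blm}. By Cauchy--Schwarz,
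\[
\sum_t\Big(\sum_i|f_i|N_{it}\Big)^2\le L\sum_t\sum_if_i^2N_{it}\le L^2\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clt}
Let $f$ have degree at most $\ell$ and variance $s^2>0$, and suppose $\|f\|_t\le L$ for all $t$. Then $d_W((f-\E f)/s,\mathcal N(0,1))\le CL/s$.
\end{lemma}
\begin{proof}
We may assume $\E f=0$ and $s=1$. By Stein's method, the distance is at most the supremum of $|\E[f\varphi(f)-\varphi'(f)]|$ over $\varphi$ with $|\varphi'|\le1$ and $|\varphi''|\le2$ \citep[Theorem~3.1]{ross}.

Put $D_tf=\sum_{\Lambda\ni t}f_\Lambda\xi_{\Lambda\setminus\{t\}}$ and $g=\sum_{\Lambda\ne\emptyset}f_\Lambda\xi_\Lambda/|\Lambda|$. Then
\[
f=\sum_t\xi_tD_tg,\qquad |D_tf|\le CL,\qquad \sum_t\E(D_tf)^2\le\ell,\qquad \sum_t\E(D_tg)^2\le1.
\]
The variables $D_tf$, $D_tg$ and $f^{(t)}=f-\xi_tD_tf$ do not depend on $T_t$. Expand $\varphi$ at $f^{(t)}$, average over $T_t$, and then replace $\varphi'(f^{(t)})$ by $\varphi'(f)$. This gives
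\[
\big|\E[\xi_tD_tg\,\varphi(f)]-\E[D_tg\,D_tf\,\varphi'(f)]\big|\le C\,\E\big[|D_tg|(D_tf)^2\big]\le CL\,\E|D_tg\,D_tf|.
\]
Let $\Gamma=\sum_tD_tf\,D_tg$, which has mean $\sum_\Lambda f_\Lambda^2=1$. Summing over $t$ and using Cauchy--Schwarz bounds the distance by $\Var(\Gamma)^{1/2}+CL$.

Finally, $4\Gamma=\sum_i(D_i(f+g))^2-\sum_i(D_i(f-g))^2$. We have $\|D_i(f\pm g)\|_t\le2\sum_{\Lambda\supset\{i,t\}}|f_\Lambda|$, and the row and column sums of the right side are at most $2\ell L$. Both sums of squares have mean at most $4\ell$. Lemma~\ref{lem:square} gives $\Var(\Gamma)\le CL^2$.
\end{proof}

In the last case of \eqref{eq:X}, the term contains the factor $T_re_{ar}$. Hence $X_{aor}\equiv0$ for $r\notin R_a$. Below, a \emph{triple} is an index $(a,o,r)$ with $o\in G_a$ and $r\in R_a$.

\begin{lemma}\label{lem:terms}
Under the assumptions of Theorem~\ref{thm:main}, each $t$ lies in at most $\Delta^3$ of the sets $B_o$, each $X_{aor}$ has degree at most $3\Delta^3$, and
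\[
|X_{aor}|\le Cu_{ao},\qquad \sum_t\|X_{aor}\|_t\le Cu_{ao},\qquad \max_t\sum_{(a,o,r)}\|X_{aor}\|_t\le C\rho\,\dR.
\]
\end{lemma}
\begin{proof}
We have $t\in B_o$ exactly when there are $j$ and $r$ with $o\in S_j$, $j\in S_r$ and $t\in S_r$. Starting from either end, each step of this chain has at most $\Delta$ choices. So $|B_o|\le\Delta^3$, and each $t$ lies in at most $\Delta^3$ sets $B_o$.

By (f), $U_a\ge W_l/d_a$ and $\E x_a\ge W_l\min(p,q)^\Delta$. By (g), $|\alpha_a|\le M$ and $|\beta_a|\,\E x_a\le2M$, so $|\beta_a|\le C$. We can therefore write
\[
X_{aor}=u_{ao}\,\phi\,\Big(\alpha_a+\beta_a\sum_{r'\in R_a}g_{ar'}\Big),
\]
where $|\phi|\le C$ and $\phi$ depends only on the treatments in $B_o\cup S_r$. This gives the first bound. Each product $\phi g_{ar'}$ is at most $C/d_a$ in absolute value. It depends only on $B_o\cup S_r\cup S_{r'}$, a set of size at most $3\Delta^3$. This gives the degree bound and
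\[
\|X_{aor}\|_t\le Cu_{ao}\Big(\I(t\in B_o)+\I(r\in J_t)+\frac{|R_a\cap J_t|}{d_a}\Big).
\]
The sum of the bracket over $t$ is at most $\Delta^3+2\Delta$, which proves the second bound. For fixed $t$, multiply each of its three terms by $u_{ao}$ and sum over triples. The first sum is at most $\sum_{o:\,t\in B_o}\sum_{a\in A_o}d_au_{ao}\le\Delta^3\rho\,\dR$. Each of the other two equals $\sum_{r\in J_t}|A_r|\le\Delta\dR$.
\end{proof}

\begin{lemma}\label{lem:plus}
Under the assumptions of Theorem~\ref{thm:main},
\[
\sigma^2\le\E\hat V_+,\qquad \hat V_+\le C\rho\,\dA\dR/n,\qquad \Var(\hat V_+)\le C(\rho\,\dR/n)^2\,\E\hat V_+.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:E1} and \eqref{eq:E2}, $\E_oX_{aor}$ is constant unless $r\notin G_a$ and $I=S_r\setminus B_o$ is nonempty. In that case it is a function of $\bT_I$. Since $I\cap B_o=\emptyset$, it then equals $\E[X_{aor}\mid\bT_I]$. Hence
\[
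n\hat\mu=\text{constant}+\sum_o(H_o-\E_oH_o)+\sum_I\E[K_I\mid\bT_I].
\]
A nonempty set $\Lambda$ can occur in $H_o-\E_oH_o$ only if $|\Lambda|\le3\Delta^3$ and $\Lambda$ meets $B_o$. This allows at most $3\Delta^6$ values of $o$. It can occur in $\E[K_I\mid\bT_I]$ only if $\Lambda\subset I\subset S_r$ for some $r$. This allows at most $\Delta2^\Delta$ sets $I$. When $\Delta=1$, a singleton occurs in at most two terms, and any other set in at most three. So each set occurs in at most $\kappa_\Delta$ terms. The terms are orthogonal projections of $H_o$ and $K_I$, so their variances are at most $\E H_o^2$ and $\E K_I^2$. Lemma~\ref{lem:drop} gives the first claim.

Call each $H_o$ and each $K_I$ a group. Every triple belongs to at most two groups. The sum of $u_{ao}$ over the triples of one group is at most $\rho\,\dR$ for $H_o$, and at most $\Delta\dR$ for $K_I$. Its sum over all triples is at most $n\dA$. By Lemma~\ref{lem:terms}, each group has absolute value at most $C\rho\,\dR$, and these absolute values add up to at most $Cn\dA$. This proves the second claim.

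The same counts and Lemma~\ref{lem:terms} show that the groups satisfy the hypothesis of Lemma~\ref{lem:square} with $L=C\rho\,\dR$. This proves the third claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 follows from the first two claims of Lemma~\ref{lem:plus}. By Lemma~\ref{lem:terms}, $n\hat\mu$ has degree at most $3\Delta^3$ and $\|n\hat\mu\|_t\le C\rho\,\dR$ for all $t$. Part 2 follows from Lemma~\ref{lem:clt} and Theorem~\ref{thm:unbiased}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
The finite-sample claims are in Lemma~\ref{lem:plus}. That lemma also gives $\Var(\hat V_+/\E\hat V_+)\le C(\rho\,\dR/(n\sigma))^2\to0$. So for each $\delta>0$ we have $\hat V_+\ge(1-\delta)\sigma^2$ with probability tending to one. Apply Theorem~\ref{thm:main} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
Condition (g) again bounds $\alpha_a$, $\beta_a$ and $\gamma_a$. We have $|\hat W_a|\le W_h/p$ and $\E\hat\beta_a^2\le Cd_a^2\sum_ou_{ao}^2\le C\rho\,\dA$. Each $T_t$ enters at most $\dR+1$ summands, so Lemma~\ref{lem:drop} gives the variance bound.

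The direct effect adds at most $Cu_{ao}\I(t\in\{a,o,r\})$ to $\|X_{aor}\|_t$. The sum of this over triples is at most $C(\dA+\rho\,\dR)$. Also $\sum_a\|y_a\zeta_a\|_t\le C\dR$. The degree is at most three, and Lemma~\ref{lem:clt} applies.
\end{proof}

\subsection{Lower Bounds for the TTE}
Write $\mathsf h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. This is subadditive over products, and $\mathsf h$ bounds the total variation distance. Let $\psi(x)=\sqrt{8/3}\,\cos^2(\pi x)\,\I(|x|\le1/2)$, so that $\psi^2$ is a probability density.

\begin{lemma}\label{lem:hell}
Let $\eta$ have density $\psi^2$, and let $\epsilon$ be independent of $\eta$ with $|\epsilon|\le1$. The laws of $\eta+\epsilon$ and $\eta$ satisfy $\mathsf h^2\le C\,[(\E\epsilon)^2+\E\epsilon^4]$.
\end{lemma}
\begin{proof}
The derivative $\psi'$ is Lipschitz, and $(\psi')^2\le C\psi$. The square root of the density of $\eta+\epsilon$ at $x$ is $(\E\,\psi(x-\epsilon)^2)^{1/2}$. By Taylor's theorem and Minkowski's inequality, it is within $C(\E\epsilon^4)^{1/2}$ of $b(x)=(\E[\psi(x)-\epsilon\psi'(x)]^2)^{1/2}$. Where $\psi=0$ we have $b=0$. Elsewhere,
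\[
|b-\psi|\le\frac{|b^2-\psi^2|}{\psi}\le2|\psi'|\,|\E\epsilon|+C\,\E\epsilon^2.
\]
Square the combined bound and integrate over $[-3/2,3/2]$, which supports both laws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the upper bound in part 1, use either $\hat\mu$ with uniform $u$ or the constant $0$, noting that $|\mu|\le2$. We prove the two lower bounds together. The idea is to let the baseline depend on the unknown degree, so that the visible new edges say almost nothing about the slope.

\emph{Two priors.} Split $\mathcal A$ into $m=\lceil n/D\rceil\le2n/D$ blocks of size at most $D$. Units in one block have the same edges and coefficients. Each block has its own $k$ anchors, and all weights equal $1/d$. There is also a common pool of $100(md)^2$ randomization units.

If $k\ge d/4$, put $\lambda=0$ and $N_j=0$ for each block $j$. Otherwise put $\lambda=d/2$, and draw the $N_j$ independently from the Poisson$(\lambda)$ law conditioned on $[d/4,3d/4]$. In both cases $d/4\le k+N_j\le d$. Block $j$ draws $N_j$ pool units uniformly with replacement, and has $E_{ar}=T_r$ for each drawn unit $r$. There are no other edges.

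Independently, draw $\nu$ uniformly from $[-1/4,1/4]$, and draw $\eta_1,\dots,\eta_m$ from $\psi^2$. For $0\le\theta\le1/4$, give block $j$ the coefficients
\[
\beta_a=\theta,\qquad \alpha_a=\nu+\eta_j-\theta(kp+N_j)/d.
\]
Let $N_j^1$ and $N_j^0$ count its treated and untreated draws. Let $t_j$ be the sum of $T_o-p$ over its anchors. If no unit is drawn twice, its outcome is
\begin{equation}\label{eq:yj}
y_j=\nu+\eta_j+\theta(t_j-N_j^0)/d.
\end{equation}
In that case $|y_j|\le1$ under every assignment, the instance lies in $\mathcal M$, and $\theta/4\le\mu\le\theta$.

Some unit is drawn twice with probability at most $1/100$. Our prior is conditioned on this not happening. We carry out the comparison without that conditioning, using \eqref{eq:yj} to define $y_j$. This changes each law of the data by at most $1/100$ in total variation. We compare a value $\theta>0$ with the value $0$.

\emph{Reduction to one block.} Condition on $\bT$, and let $\bar q$ be the untreated share of the pool. Given the counts, the treated draws are uniform on the treated part of the pool, independently of the outcomes. It therefore suffices to compare the laws of $(N_j^1,y_j)_{j\le m}$. Put $Z_j=N_j^0-\lambda\bar q$, so that
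\[
y_j=(\nu-\theta\lambda\bar q/d)+\eta_j+\theta(t_j-Z_j)/d,\qquad |t_j-Z_j|\le d.
\]
Replacing $\nu-\theta\lambda\bar q/d$ by $\nu$ costs at most $\theta$ in total variation. After this replacement we may reveal $\nu$, and the blocks become independent.

We claim that, given $\bT$,
\begin{equation}\label{eq:poisson}
\E\big[\E(Z_j\mid N_j^1)^2\big]\le C,\qquad \E Z_j^4\le Cd^2.
\end{equation}
This is trivial if $\lambda=0$. Otherwise let $\PP_*$ be the law under which $N_j$ is an unconditioned Poisson variable, and let $\mathcal G=\{d/4\le N_j\le3d/4\}$. Chernoff's bound gives $\PP_*(\mathcal G^c)\le2e^{-cd}$. Also $\PP_*(\mathcal G)>0$ for every $d\ge5$, so $\PP_*(\mathcal G)\ge c$.

Under $\PP_*$, the count $N_j^0$ is Poisson$(\lambda\bar q)$ and is independent of $N_j^1$. Thus $\E_*Z_j^4\le\lambda+3\lambda^2$, which gives the second bound. Let $g=\E(Z_j\mid N_j^1)$ under the conditioned law, with $g=0$ at values of $N_j^1$ outside its support. Then $|g|\le d$, and $\E_*[gZ_j]=0$ by independence. Hence
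\[
\PP_*(\mathcal G)\,\E g^2=\E_*[gZ_j\I_{\mathcal G}]=-\E_*[gZ_j\I_{\mathcal G^c}]\le d\sqrt{\lambda\,\PP_*(\mathcal G^c)}\le C.
\]
This proves \eqref{eq:poisson}.

Apply Lemma~\ref{lem:hell} conditionally on $N_j^1$, whose law does not depend on $\theta$. Since $|t_j|\le d$, the squared Hellinger distance for block $j$ is at most
\[
C\Big[\frac{\theta^2(t_j^2+1)}{d^2}+\frac{\theta^4(t_j^4+d^2)}{d^4}\Big]\le\frac{C\theta^2(t_j^2+1)}{d^2}.
\]

\emph{Conclusion of parts 1 and 2.} We have $\E t_j^2\le\tau$, where $\tau=k$ for the Bernoulli design and $\tau=k^2$ for an arbitrary design. Sum over blocks and average over $\bT$. The total variation distance between the two laws of the data is at most
\[
2/100+\theta+C\theta\sqrt{m\tau}/d.
\]
This is at most $1/2$ for $\theta=c_0\min\{1,d/\sqrt{m\tau}\}$ with $c_0$ small. One prior has $\mu=0$ and the other has $\mu\ge\theta/4$. So under one of them, any estimator errs by at least $\theta/8$ with probability at least $1/4$. Its worst-case risk is at least $\theta^2/256\ge c\min\{1,d^2D/(\tau n)\}$.

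\emph{Part 3.} Let $b=\lfloor D/2\rfloor$, and let all weights equal $1/d$. Take $2b$ analysis units that share $k-1$ anchors and $d-k$ further edges with $E_{ar}=T_r$. Half of them have one more anchor $o$ and constant outcome $1$. The other half have one more anchor $o'$ and constant outcome $-1$. All remaining units have outcome $0$ and $d$ private edges, of which $k$ are anchors. Then $\mu=0$, and \eqref{eq:old} gives
\[
n\hat\mu=\frac{bd}{k}\,(\zeta_o-\zeta_{o'})\,\hat W.
\]
The common factor $\hat W$ lies in $[0,1/p]$, has mean $1$, and is independent of $(T_o,T_{o'})$. Hence $n^2\sigma^2\ge2(bd/k)^2/(pq)$, while $|n\hat\mu|\le(bd/k)/(p^2q)$. Both claims follow, since $b\ge D/3$.
\end{proof}

\subsection{Variance Estimation}
\begin{proof}[Proof of Theorem~\ref{thm:var}, part 1]
Write $\hat\mu_a=\hat\beta_a\hat W_a$ and $W_a=\sum_r\omega_{ar}$, so that $n\mu=\sum_a\beta_aW_a$. For each ordered pair $(a,b)$, including $a=b$, we construct a statistic $P_{ab}$ such that
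\begin{itemize}
\item[(i)] $\E P_{ab}=\beta_a\beta_bW_aW_b$;
\item[(ii)] $|P_{ab}|\le C\dA^2$, and $P_{ab}$ depends only on the treatments in $R_a\cup R_b$;
\item[(iii)] $P_{ab}=\hat\mu_a\hat\mu_b$ whenever $R_a\cap R_b=\emptyset$.
\end{itemize}
The estimator is then
\begin{equation}\label{eq:Vhat}
\hat V=\frac1{n^2}\sum_{a,b}(\hat\mu_a\hat\mu_b-P_{ab}).
\end{equation}
By (i), $\E\hat V=\E\hat\mu^2-\mu^2=\sigma^2$. By (iii), at most $n\dA\dR$ summands are not identically zero. By (ii) and the bound $|\hat\mu_a|\le C\dA$, each is at most $C\dA^2$ in absolute value, and each $T_t$ enters at most $2\dA\dR^2$ of them. Lemma~\ref{lem:drop} gives $\Var(n^2\hat V)\le Cn\dA^6\dR^3$. The limit statements follow from Chebyshev's inequality and Theorem~\ref{thm:main}.

\emph{The form of $P_{ab}$.} We will choose a set $O\subset G_a\cup G_b$ of at most four units. Let $t$ range over $O\setminus G_a$ and $v$ over $O\setminus G_b$. We will give statistics $Q,Q_t,Q^v,Q_t^v$ whose conditional means, given the treatments outside $O$, are
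\begin{equation}\label{eq:targets}
\beta_a\beta_b,\qquad \beta_a\beta_b\,\omega_{at},\qquad \beta_a\beta_b\,\omega_{bv},\qquad \beta_a\beta_b\,\omega_{at}\omega_{bv},
\end{equation}
respectively. Define
\[
\hat W_a'=\hat W_a-\sum_t\hat\omega_{at},\qquad
\hat W_b'=\hat W_b-\sum_v\hat\omega_{bv},\qquad
\hat W_{ab}'=\hat W_a'\hat W_b'-q\sum_{i\notin G_a\cup G_b}\hat\omega_{ai}\hat\omega_{bi}.
\]
None of these depends on the treatments in $O$. The covariance of $\hat\omega_{ai}$ and $\hat\omega_{bi}$ is $q\,\E[\hat\omega_{ai}\hat\omega_{bi}]$ for $i\notin G_a\cup G_b$, and zero otherwise. Hence $\E\hat W_{ab}'=\E\hat W_a'\,\E\hat W_b'$. By \eqref{eq:targets}, the statistic
\begin{equation}\label{eq:P}
Q\,\hat W_{ab}'+\hat W_b'\sum_tQ_t+\hat W_a'\sum_vQ^v+\sum_{t,v}Q_t^v
\end{equation}
has mean $\beta_a\beta_b(\E\hat W_a'+\sum_t\omega_{at})(\E\hat W_b'+\sum_v\omega_{bv})=\beta_a\beta_bW_aW_b$.

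There are three cases. In each, anchors are selected by a fixed rule, and \eqref{eq:targets} follows from \eqref{eq:pair} and \eqref{eq:triangle}.

\emph{Case 1: $|G_a\cap G_b|\ge2$.} Take two common anchors $O=\{r,s\}$. There are no indices $t$ or $v$. Let $P_{ab}$ be \eqref{eq:P} with
\[
Q=\frac{y_ay_b\zeta_r\zeta_s}{w_{ar}w_{bs}+w_{as}w_{br}}.
\]

\emph{Case 2: $G_a\cap G_b=\{o\}$.} Take $r\in G_a\setminus G_b$, $s\in G_b\setminus G_a$ and $O=\{o,r,s\}$. Let $P_{ab}$ be \eqref{eq:P} with
\[
Q=\frac{\Theta_{ab}(o,r;s)}{w_{ao}w_{ar}w_{bs}},\qquad
Q_s=\frac{\Theta_{ab}(r,s;o)}{w_{ar}w_{bo}},\qquad
Q^r=\frac{\Theta_{ba}(r,s;o)}{w_{bs}w_{ao}},\qquad
Q_s^r=\frac{\Theta_{ab}(o,s;r)}{w_{ao}}.
\]

\emph{Case 3: $G_a\cap G_b=\emptyset$.} For each $r\in G_a$ and $s\in G_b$, take $r'\in G_a\setminus\{r\}$, $s'\in G_b\setminus\{s\}$ and $O=\{r,r',s,s'\}$. For $t\in\{s,s'\}$ and $v\in\{r,r'\}$, let $\bar t$ and $\bar v$ be the other elements of these pairs. Set
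\begin{align*}
Q_t&=\hat\omega_{at}\,\frac{\Theta_{ab}(r,r';\bar t)}{w_{ar}w_{ar'}w_{b\bar t}},&
Q^v&=\hat\omega_{bv}\,\frac{\Theta_{ba}(s,s';\bar v)}{w_{bs}w_{bs'}w_{a\bar v}},\\
Q_t^v&=\hat\omega_{at}\,\frac{\Theta_{ba}(v,\bar t;\bar v)}{w_{b\bar t}w_{a\bar v}},&
Q&=\frac{y_ay_b\zeta_r\zeta_s-Q_s^r}{w_{ar}w_{bs}}.
\end{align*}
In the first three, the index of the leading factor is not among the arguments of $\Theta$. So we may apply \eqref{eq:triangle} first and average the leading factor afterwards. Let $P_{ab}$ be the average of \eqref{eq:P} over $(r,s)$ with weights $\lambda_{ar}\lambda_{bs}$, where $\lambda_{ar}=u_{ar}w_{ar}/U_a$ as before.

Property (i) now holds in all cases. For (ii), every weight in a denominator is an anchor weight, and $|\hat\omega_{ai}|+|\Theta_{ab}|\le C/d_a$. So each of the statistics $Q,Q_t,Q^v,Q_t^v$ is bounded by $Cd_ad_b$, and the other factors in \eqref{eq:P} are bounded by $C$. All factors depend only on the treatments in $R_a\cup R_b$.

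For (iii), suppose $R_a\cap R_b=\emptyset$. We are then in Case 3, and every leading factor $\hat\omega_{at}$ or $\hat\omega_{bv}$ vanishes. So does every product $\hat\omega_{ai}\hat\omega_{bi}$. Thus \eqref{eq:P} equals $y_ay_b\zeta_r\zeta_s\hat W_a\hat W_b/(w_{ar}w_{bs})$, whose weighted average is $\hat\mu_a\hat\mu_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}, part 2]
We hide a small source of variance behind outcomes whose contribution to $\hat\mu$ is constant.

Take $m=\lfloor n/D\rfloor$ disjoint blocks, and let $b=\lfloor D/7\rfloor$. Each block has four randomization units, labelled $1,2,3,4$. Its \emph{types} are the seven sets $\Lambda\subset\{1,2,3,4\}$ with $1\in\Lambda$ and $|\Lambda|\ge2$. For each type it has $b$ analysis units with $R_a=G_a=\Lambda$ and $w_{ar}=u_{ar}=1/|\Lambda|$. Such a unit contributes $y_a\sum_{s\in\Lambda}\zeta_s$ to $n\hat\mu$. All remaining units have two private anchors and outcome $0$.

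Let $c_\Lambda=(-1)^{|\Lambda|}$. For $r,s\in\{1,2,3,4\}$, the sum of $c_\Lambda$ over all subsets containing $\{1,r,s\}$ is zero, because at least one element is free. Removing the subset $\{1\}$ gives
\begin{equation}\label{eq:types}
\sum_{\text{types }\Lambda\supset\{r,s\}}c_\Lambda=\I(r=s=1).
\end{equation}
For $\bt\in\{0,1\}^4$, define the outcome functions
\[
Y_\Lambda^{\bt}(\bT)=c_\Lambda\Big(1+\frac{\sum_{r\in\Lambda}(T_r-t_r)}{t_1-q}\Big).
\]
They have the form \eqref{eq:model}, and $Y_\Lambda^{\bt}(\bt)=c_\Lambda$. By \eqref{eq:types} and the identity $(T_1-q)\zeta_1=1$,
\begin{equation}\label{eq:const}
\sum_\Lambda Y_\Lambda^{\bt}(\bT)\sum_{s\in\Lambda}\zeta_s=\zeta_1\Big(1+\frac{T_1-t_1}{t_1-q}\Big)=\frac1{t_1-q},
\end{equation}
which does not depend on $\bT$.

Independently in each block, draw a fair sign $\chi$ and sixteen independent variables $\eta_{\bt}$ with density $\psi^2$. For $0\le\varepsilon\le1$, give the units of type $\Lambda$ the outcome
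\[
c_1\Big(\varepsilon\chi\,c_\Lambda+\sum_{\bt}\eta_{\bt}Y_\Lambda^{\bt}(\bT)\Big),
\]
where $c_1>0$ depends only on $p$ and makes all outcomes at most $1$ in absolute value. By \eqref{eq:types} and \eqref{eq:const}, the block contributes $bc_1\varepsilon\chi\zeta_1$ plus a constant to $n\hat\mu$. For every draw, therefore,
\[
n^2\sigma^2=mb^2c_1^2\varepsilon^2/(pq).
\]

If a block receives the assignment $\bt$, its outcomes are a fixed function of $\eta_{\bt}+\varepsilon\chi$ and the other fifteen variables $\eta_{\bt'}$. By Lemma~\ref{lem:hell}, the law of all the data is within squared Hellinger distance $Cm\varepsilon^4$ of its law at $\varepsilon=0$.

Take $\varepsilon_0=c_0m^{-1/4}$ with $c_0$ small. The laws at $\varepsilon_0$ and $2\varepsilon_0$ are then within total variation distance $1/2$. Their variances differ by a factor of $4$, so no value of $\tilde V$ has relative error below $1/2$ for both. Under one of the two priors, $\tilde V$ thus fails with probability at least $1/4$. Finally $m\ge n/(2D)$ and $b\ge D/14$, so both priors have $n\sigma^2\ge c\sqrt m\,D^2/n\ge c\sqrt{D^3/n}$.
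\end{proof}

\end{document}
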